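\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[Non-uniqueness for Lipschitz horizontal vector fields]
{On the failure of uniqueness for Lipschitz horizontal vector fields in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnani and Trevisan showed that a horizontal vector field on the Heisenberg group, with intrinsically Lipschitz coefficients, may have two integral curves issuing from one point. We give a short proof, by one truncation and two integrations. It covers their time-dependent and autonomous examples together and recovers the asymptotics of the second curve. We also exhibit an autonomous example in which both curves are polynomial.
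\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, a Lipschitz vector field has exactly one integral curve through each point. Homogeneous groups carry their own notion of Lipschitz continuity, and one may ask whether it is enough for the same conclusion. Magnani and Trevisan \cite{MT} proved that it is not, already in the Heisenberg group. The purpose of this note is to give a simpler proof of their theorem.

Let $\Hei$ be $\R^3$ with the product
\[
xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1y_2-x_2y_1),
\]
the distance $d(x,y)=\norm{x^{-1}y}$, where $\norm{x}=\big((x_1^2+x_2^2)^2+x_3^2\big)^{1/4}$, and the left invariant vector fields
\[
X_1=\partial_1-x_2\partial_3,\qquad X_2=\partial_2+x_1\partial_3 .
\]
The two counterexamples of \cite[Section 5]{MT} concern the Cauchy problem
\begin{equation}\label{eq:cauchy}
\dot\gamma(t)=X_1(\gamma(t))+a(t,\gamma(t))\,X_2(\gamma(t)),\qquad \gamma(0)=0,
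\end{equation}
where $a$ is one of the functions
\begin{equation}\label{eq:examples}
\alpha(t,x)=d\big((t,0,0),x\big),\qquad \beta(x)=\inf_{s\in\R}d\big((s,0,0),x\big).
\end{equation}
In both cases the line $t\mapsto(t,0,0)$ is a solution, and the task is to find another one.

In \cite{MT} the unknowns are rescaled, which leads to a system that is singular at $t=0$. This system is regularized by a parameter $\varepsilon$. Two comparison lemmas and a stopping time give upper and lower bounds uniform in $\varepsilon$, and a solution is obtained by compactness. For $\beta$ the estimates are carried out again, after a study of the point at which the infimum is attained. We know of no other proof in the literature.

Our argument has two steps. First, the triangle inequality shows that in suitable coordinates both problems are perturbations of
\begin{equation}\label{eq:model}
\dot y=|z|^{1/2},\qquad \dot z=2y,
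\end{equation}
with an error at most $|y|$ in the first equation (Lemma~\ref{lem:root}). The model \eqref{eq:model} is a relative of the textbook equation $\dot y=|y|^{1/2}$, and it has the nonzero solution $(t^3/18,\,t^4/36)$. Second, we truncate the equation so that $\dot y$ is forced to stay near $t^2/6$. Two integrations then show that the truncation is never active (Theorem~\ref{thm:main}). There is no singular equation to solve, no limit to take and no distinction between $\alpha$ and $\beta$. The existence theorem for the singular system, \cite[Theorem 5.2]{MT}, comes out as a consequence (Corollary~\ref{cor:MT}).

The examples \eqref{eq:examples}, the unknown $z$ (up to a power of $t$) and the leading terms $t^3/18$, $t^4/36$ are due to Magnani and Trevisan. Truncating an equation and checking afterwards that nothing was changed is a classical device in the method of lower and upper solutions, for which see the survey \cite{Cabada}. No result of \cite{MT} is used in our proofs. Our references to that paper follow its arXiv version of June 2016.

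If one wants only some counterexample, even less is needed. In Section~\ref{sec:explicit} we give an autonomous field for which the solution of the model \eqref{eq:model} is exact. Section~\ref{sec:uniqueness} is independent of the rest. It contains brief proofs of the two positive results of \cite{MT}, one of them with a corrected hypothesis.

We close with some related work. The counterexample of \cite{MT} is recalled in \cite{HK}, where stronger regularity is assumed in order to have a flow. Well-posedness in the sense of DiPerna and Lions has been obtained for contact vector fields with horizontal Sobolev regularity in \cite{ASVV}; see also \cite{SVV} for Carnot groups. The examples below concern a single initial point, so they do not bear on that theory.

\section{Notation and preliminary facts}

\subsection{The distance}
We have $x^{-1}=-x$, and $d$ induces the usual topology of $\R^3$. For completeness we check the triangle inequality, by the argument of Cygan \cite{Cygan}. Write $p=x_1+ix_2$ and $q=y_1+iy_2$. Then $\norm{x}^2=\big||p|^2+ix_3\big|$, and therefore
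\[
\norm{xy}^2\le\norm{x}^2+\norm{y}^2+\big|2\operatorname{Re}(\bar pq)+i\operatorname{Im}(\bar pq)\big|
\le\big(\norm{x}+\norm{y}\big)^2 .
\]

\subsection{Horizontal fields and their integral curves}
A field $a_1X_1+a_2X_2$ is called \emph{Lipschitz horizontal} if $a_1,a_2$ are continuous in $(t,x)$ and Lipschitz in $x$ with respect to $d$, uniformly in $t$. In coordinates, the equation in \eqref{eq:cauchy} is
\[
\dot\gamma_1=1,\qquad \dot\gamma_2=a(t,\gamma),\qquad \dot\gamma_3=-\gamma_2+\gamma_1\,a(t,\gamma).
\]
Hence a curve $\gamma(t)=\big(t,\,y(t),\,ty(t)-z(t)\big)$ solves \eqref{eq:cauchy} if and only if
\begin{equation}\label{eq:planar}
\dot y=A(t,y,z),\qquad \dot z=2y,\qquad y(0)=z(0)=0,
\end{equation}
where $A(t,y,z):=a\big(t,(t,y,ty-z)\big)$.

We use Peano's theorem in its usual global form, see \cite[Chapters II and III]{Hartman}. If $f:[0,\infty)\times\R^n\to\R^n$ is continuous and $|f(t,w)|\le C(t)(1+|w|)$ with $C$ continuous, then $\dot w=f(t,w)$ has a $C^1$ solution on $[0,\infty)$ for each initial value.

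\section{Counterexamples to uniqueness}

The following theorem isolates the two properties of $\alpha$ and $\beta$ that matter.

\begin{The}\label{thm:main}
Let $a:[0,\infty)\times\Hei\to\R$ be continuous. Suppose that, for every $t\ge0$, the function $a(t,\cdot)$ is $1$-Lipschitz with respect to $d$ and
\begin{equation}\label{eq:vertical}
a\big(t,(t,0,h)\big)=|h|^{1/2}\qquad\text{for all }h\in\R .
\end{equation}
Then \eqref{eq:cauchy} is solved on $[0,\infty)$ by the line $(t,0,0)$, and also by a curve $\gamma=(t,y,ty-z)$ such that
\begin{equation}\label{eq:bounds}
\Big|\dot y-\frac{t^2}{6}\Big|\le t^3e^{4t},\qquad
\Big|y-\frac{t^3}{18}\Big|\le\frac{t^4e^{4t}}{4},\qquad
\Big|z-\frac{t^4}{36}\Big|\le\frac{t^5e^{4t}}{10}.
\end{equation}
In particular, uniqueness fails on $[0,T]$ for every $T>0$.
\end{The}

The geometry of the group enters the proof through one inequality.

\begin{Lem}\label{lem:root}
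Under the assumptions of Theorem~\ref{thm:main}, we have
\[
\big|A(t,y,z)-|z|^{1/2}\big|\le|y|\qquad\text{for all }t\ge0\text{ and }y,z\in\R .
\]
\end{Lem}

\begin{proof}
The point $(t,y,ty-z)=(t,0,-z)(0,y,0)$ lies at distance $|y|$ from $(t,0,-z)$, where $a(t,\cdot)$ takes the value $|z|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The line is a solution because $A(t,0,0)=0$. To find the other one, put $\omega(t)=t^3e^{4t}$ and
\[
g(t,y,z)=A(t,y,z)-\frac{t^2}{6},\qquad \tilde g=\max\big\{-\omega,\min\{g,\omega\}\big\}.
\]
Since $\tilde g$ is continuous and $|\tilde g|\le\omega$, Peano's theorem gives a solution on $[0,\infty)$ of
\[
\dot y=\frac{t^2}{6}+\tilde g(t,y,z),\qquad \dot z=2y,\qquad y(0)=z(0)=0 .
\]
It satisfies the first inequality in \eqref{eq:bounds}. Integrating twice, and bounding $e^{4s}$ by $e^{4t}$ for $s\le t$, we get the other two. Bounding $s^3$ by $t^3$ instead, we get $\int_0^t\omega\le\omega(t)/4$, so that $|y|\le(\frac1{18}+\frac14)\,\omega$.

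Now use Lemma~\ref{lem:root} and the inequality $\big||z|^{1/2}-c\big|\le|z-c^2|/c$ with $c=t^2/6$. Along the solution, for $t>0$,
\[
|g(t,y,z)|\le|y|+\frac{6}{t^2}\Big|z-\frac{t^4}{36}\Big|
\le\Big(\frac1{18}+\frac14+\frac35\Big)\,\omega(t)<\omega(t).
\]
Also $g(0,0,0)=0$. Thus $\tilde g=g$ along the solution, which therefore solves \eqref{eq:planar}. By \eqref{eq:bounds}, $y(t)>0$ for all small $t>0$.
\end{proof}

\subsection{The examples of Magnani and Trevisan}
We now read off the results of \cite[Section 5]{MT}, including the form in which the second solution is given there.

\begin{Cor}\label{cor:MT}
Let $a=\alpha$ or $a=\beta$. Then $X_1+aX_2$ is Lipschitz horizontal, and on every interval $[0,T]$ the problem \eqref{eq:cauchy} has the two distinct solutions $(t,0,0)$ and
\[
\gamma(t)=\Big(t,\ \frac{t^3}{18}\,u(t),\ \frac{t^4}{36}\big(2u(t)-v(t)\big)\Big).
\]
Here $u,v$ are Lipschitz on $[0,T]$ and $C^1$ on $(0,T]$, with $u(0)=v(0)=1$, and for $t>0$
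\begin{equation}\label{eq:singular}
t\dot u=-3u+3F,\qquad t\dot v=-4v+4u,\qquad\text{where } F=\frac{6}{t^2}\,a(t,\gamma(t)).
\end{equation}
If $a=\alpha$, then $F=\big((t/3)^4u^4+v^2\big)^{1/4}$.
\end{Cor}

\begin{proof}
The functions $\alpha(t,\cdot)$ and $\beta$ are distances from a set, hence $1$-Lipschitz, and $\alpha$ is jointly continuous. Both satisfy \eqref{eq:vertical}, since
\[
d\big((s,0,0),(t,0,h)\big)=\big((t-s)^4+h^2\big)^{1/4}.
\]
Take $y,z$ from Theorem~\ref{thm:main} and set $u=18y/t^3$, $v=36z/t^4$. Differentiating and using \eqref{eq:planar}, we obtain \eqref{eq:singular}. By \eqref{eq:bounds}, each of $u$, $v$ and $F=6\dot y/t^2$ equals $1+O(t)$ on $(0,T]$. Hence $u,v$ extend continuously by the value $1$ at $t=0$, and \eqref{eq:singular} shows that $\dot u,\dot v$ are bounded. For $a=\alpha$ we have $A=(y^4+z^2)^{1/4}$, which gives the last formula.
\end{proof}

\subsection{An explicit counterexample}\label{sec:explicit}
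With a different coefficient, the second solution can simply be written down.

\begin{Pro}\label{pro:explicit}
Let $\zeta(x)=x_1x_2-x_3$ and $a(x)=\max\{|x_2|,|\zeta(x)|^{1/2}\}$. Then $a$ is $2$-Lipschitz with respect to $d$, and both
\[
t\mapsto(t,0,0)\qquad\text{and}\qquad t\mapsto\Big(t,\frac{t^3}{18},\frac{t^4}{36}\Big)
\]
solve \eqref{eq:cauchy} on $[0,3]$.
\end{Pro}

\begin{proof}
Let $x,h\in\Hei$ and $r=\norm{h}$. The group law gives $\zeta(xh)=\zeta(x)+2x_2h_1+\zeta(h)$, so
\[
|\zeta(xh)|\le a(x)^2+2a(x)r+2r^2\le\big(a(x)+2r\big)^2 .
\]
Since also $|x_2+h_2|\le a(x)+r$, we get $a(xh)\le a(x)+2r$, which is the Lipschitz bound. In \eqref{eq:planar} we now have $A=\max\{|y|,|z|^{1/2}\}$. This system is solved by $(0,0)$, and by $(t^3/18,\,t^4/36)$ as long as $t^3/18\le t^2/6$, that is, for $t\le3$.
\end{proof}

\section{Remarks on the uniqueness results}\label{sec:uniqueness}

In this section $\G$ is a homogeneous group of step $\iota$, in graded exponential coordinates, see \cite{FS}. We fix a homogeneous distance $d$, an open set $\Omega\subset\G$, and the left invariant fields $X_1,\dots,X_q$, of degrees $d_1,\dots,d_q$, associated with the coordinates. All coefficients are continuous on $[0,T]\times\Omega$, so that local solutions exist by Peano's theorem.

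\subsection{Commuting directions}
The next statement is the uniqueness assertion of \cite[Theorem 4.3]{MT}. As there, we reduce it to a Euclidean problem, but we do not need to estimate the distance of a solution from a subgroup.

\begin{Pro}
Let $Y_1,\dots,Y_r$ be commuting left invariant fields of degree one, and let $a_1,\dots,a_r$ be Lipschitz in $x$ with respect to $d$, uniformly in $t$. Then two solutions of $\dot\gamma=\sum_ia_i(t,\gamma)Y_i(\gamma)$ with the same initial point $x_0$ coincide.
\end{Pro}

\begin{proof}
For $\xi\in\R^r$ let $\Phi(\xi)=x_0\exp(\sum_i\xi_iY_i)$. Commutativity gives $\Phi(\xi+\eta)=\Phi(\xi)\exp(\sum_i\eta_iY_i)$. Hence $\partial_i\Phi=Y_i\circ\Phi$ and, by homogeneity, $d(\Phi(\xi),\Phi(\xi'))\le C|\xi-\xi'|$. Given a solution $\gamma$, put $\xi_i(t)=\int_0^ta_i(s,\gamma(s))\,ds$. Both $\gamma$ and $\Phi\circ\xi$ start at $x_0$ and are integral curves of $\sum_i\dot\xi_i(t)Y_i$, which is smooth in space. So $\gamma=\Phi\circ\xi$. If $\xi'$ comes from a second solution, then $|\xi(t)-\xi'(t)|\le C'\int_0^t|\xi-\xi'|$, and Gronwall's lemma gives $\xi=\xi'$.
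\end{proof}

\subsection{Equilibrium points}
Here the argument is that of \cite[Theorem 4.1]{MT}. We repeat it because the hypothesis needs an adjustment when the field is not horizontal.

\begin{Pro}\label{pro:equilibrium}
Let $\bar x\in\Omega$ and $k\in L^1(0,T)$. Suppose that $|a_i(t,x)|\le k(t)\,d(x,\bar x)^{d_i}$ for all $i$, all $x\in\Omega$ and a.e.\ $t$. Then every solution of $\dot\gamma=\sum_ia_i(t,\gamma)X_i(\gamma)$ satisfies
\[
d(\gamma(t),\bar x)\le Ce^{C\int_0^tk}\,d(\gamma(0),\bar x),
\]
where $C$ depends only on $\G$, its coordinates and $d$.
\end{Pro}

\begin{proof}
After a left translation, $\bar x=0$. Let $N=2(\iota!)$. The polynomial $P(x)=\sum_ix_i^{N/d_i}$ is comparable to $d(x,0)^N$, and $X_iP$ is homogeneous of degree $N-d_i$. Therefore $\frac{d}{dt}P(\gamma)\le CkP(\gamma)$ almost everywhere, and Gronwall's lemma applies.
\end{proof}

\begin{Rem}
The assumption in \cite[Theorem 4.1]{MT} is $\sum_i|a_i|^{1/d_i}\le c(t)\,d(x,\bar x)$ with $c\in L^1$. Proposition~\ref{pro:equilibrium} covers it when the field is horizontal (take $k=c$), and for any field when $c\in L^\iota$ (take $k=c+c^\iota$). In general $c\in L^1$ is not sufficient. On $\Hei$, the continuous field $2\min\{t,|x_3|/t\}\,\partial_3$, defined as zero at $t=0$, satisfies that assumption with $\bar x=0$ and $c(t)=(2/t)^{1/2}$. Yet both $0$ and $(0,0,t^2)$ are integral curves.
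\end{Rem}

\begin{thebibliography}{9}

\bibitem{ASVV} L.~Ambrosio, G.~Somma, S.~Verzellesi and D.~Vittone, \emph{Renormalization of contact vector fields with horizontal Sobolev regularity in Heisenberg groups}, arXiv:2602.00804 (2026).

\bibitem{Cabada} A.~Cabada, \emph{An overview of the lower and upper solutions method with nonlinear boundary value conditions}, Bound. Value Probl. (2011), Article ID 893753.

\bibitem{Cygan} J.~Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{HK} Z.~Huang and W.~Klingenberg, \emph{Smirnov decomposition of a horizontal vector charge in the Heisenberg group}, arXiv:2605.12716 (2026).

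\bibitem{MT} V.~Magnani and D.~Trevisan, \emph{On Lipschitz vector fields and the Cauchy problem in homogeneous groups}, Commun. Contemp. Math. \textbf{20} (2018), no.~5; arXiv:1606.05486.

\bibitem{SVV} G.~Somma, S.~Verzellesi and D.~Vittone, \emph{Transport and flow for horizontal Sobolev contact velocities in Carnot groups}, arXiv:2609.08738 (2026).

\end{thebibliography}

\end{document}
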